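\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\las{\lambda_\star}
\newcommand\us{u_\star}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\diam{\operatorname{diam}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\cF{{\mathcal F}}
\newcommand\bb[1]{\bigl(#1\bigr)}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}

\begin{document}

\title{The diameter of sparse random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riordan and Wormald determined the diameter of $G(n,(1+\eps)/n)$ up to an
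additive error $O_{\mathrm p}(1/\eps)$ whenever $\eps$ is bounded and
$\eps^3n\to\infty$. We give a short proof of their theorem, treating
constant $\eps$ and $\eps\to0$ together. The upper bound comes from one
Laplace transform estimate for breadth-first search, and the lower bound
from counting pendant trees of a single height. The only result about random
graphs that we quote is the law of large numbers for the giant component,
and this is needed only for the lower bound.
\end{abstract}

\section{Introduction and main result}\label{sec_intro}

The \emph{diameter} $\diam(G)$ of a graph $G$, connected or not, is the
maximum of the distance $d(x,y)$ over all pairs of vertices joined by a path.
We are concerned with the binomial random graph $G(n,p)$, where $p=\la/n$ and
the average degree $\la=1+\eps$ is bounded and lies above the scaling window
of the phase transition.

Two parameters of the Poisson Galton--Watson process with mean $\la$ play a
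part. Its survival probability $s>0$ and its dual parameter $\las<1$ are
given by
\[
 1-s=e^{-\la s}\qquad\hbox{and}\qquad \las=\la(1-s),
\]
and $\las e^{-\las}=\la e^{-\la}$. We write $X_n=O_{\mathrm p}(a_n)$ if
$X_n/a_n$ is tight and $X_n=o_{\mathrm p}(a_n)$ if it tends to zero in
probability; \emph{whp} means with probability tending to $1$.
Our purpose is to give a short proof of the following result.

\begin{theorem}\label{th_main}
Fix $\eps_0>0$. Suppose that $0<\eps=\eps(n)\le\eps_0$ and $\eps^3n\to\infty$,
and put $\la=1+\eps$ and
\[
 d_0=\frac{\log(\eps^3n)}{\log\la}+2\frac{\log(\eps^3n)}{\log(1/\las)}.
\]
Then $\diam(G(n,\la/n))=d_0+O_{\mathrm p}(1/\eps)$. More precisely, there are
$c,C>0$ depending only on $\eps_0$ such that, for every $K>0$,
\begin{equation}\label{tail}
 \limsup_{n\to\infty}\Pr\bb{|\diam(G(n,\la/n))-d_0|>K/\eps}\le Ce^{-cK}.
\end{equation}
\end{theorem}

With $\eps_0=1/10$, the first assertion is the main theorem of Riordan and
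Wormald \cite[Theorem~1.3]{RW}. With $\eps$ constant it is their Theorem~1.1:
the diameter is then $\log n/\log\la+2\log n/\log(1/\las)+O_{\mathrm p}(1)$.
Their paper also proves two-point concentration when $\la\to\infty$, and
outlines a derivation of the limiting law of the error term. We do not treat
those two results.

Let us recall what else is known. For constant $\la>1$, following bounds of
Chung and Lu~\cite{CL}, the diameter was found to within a factor $1+o(1)$ by
Fernholz and Ramachandran~\cite{FR} and by Bollob\'as, Janson and
Riordan~\cite{BJR}. For $\eps\to0$, Ding, Kim, Lubetzky and
Peres~\cite{DKLP2} obtained the same relative accuracy by combining first
passage percolation with their structure theorem for the giant
component~\cite{DKLP1}. Below the window the diameter was determined by
{\L}uczak~\cite{Ldiam}, and inside it the order of magnitude was found by
Nachmias and Peres~\cite{NP}. The proof in~\cite{RW} is the only earlier one
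we know that gives the error term $O_{\mathrm p}(1/\eps)$.

We take from~\cite{RW} the picture behind the formula. Write $\La=\eps^3n$.
The neighbourhoods of a few vertices stay thin for about
$\log\La/\log(1/\las)$ steps. They then need about $\frac12\log\La/\log\la$
steps to reach size $\sqrt{\eps n}$, and at that size two of them meet. To
make this precise when $\eps\to0$, Riordan and Wormald find the lower tail of
the martingale limit of the branching process, prove that large
neighbourhoods grow regularly, and study distances in the 2-core. They also
impose `wedge conditions' to single out the tip of each long tree, and in the
upper bound these must be adapted to neighbourhoods containing cycles. Three
observations let us do without all of these steps.

First, a long geodesic contains about $1/\eps$ vertices near each end from
which it extends for at least $1/\eps$ steps in both directions. A given
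vertex has two such arms with probability $O(\eps^2)$. Counting these
vertices gives the right power of $\eps$ with no need to identify a tip, and
cycles make no difference.

Second, two neighbourhoods of sizes $w\sqrt{\eps n}$ and $w'\sqrt{\eps n}$
fail to meet promptly with probability at most about $e^{-ww'/2}$, and this is
at most $e^{-w}e^{-w'}$ if $w,w'\ge4$. Thus a bound on the mean of $e^{-w}$
controls both the vertices with $w<4$ and the pairs of other vertices that
fail to meet. We get this bound directly in the graph, by iterating two
inequalities for the binomial distribution.

Third, two pendant trees of exactly the same height cannot be nested. So the
second moment method applies to such trees with no overlapping terms.

\begin{remark}
The individual tools are familiar. Showing that one bad object yields many bad
vertices, and then applying Markov's inequality, is a device used repeatedly
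by Nachmias and Peres~\cite{NP}, as is the union bound in~\eqref{alive}. The
function $z(1-s)^z$, of which we use a perturbation, is the one used to define
the $Q$-process of a branching process (see~\cite[Chapter~I]{AN}), and
comparison with fractional linear maps is classical (see~\cite{Ag}). The
generating functions in Section~\ref{sec_low} are those of R\'enyi and
Szekeres~\cite{RS}, and counting long trees is the approach taken in the
subcritical case in~\cite{Ldiam}. Finally, we follow~\cite{RW} in dealing with
exceptionally slow vertices before counting pairs, and in ending the lower
bound by showing that few pairs of candidates are close together.
\end{remark}

\section{Preliminaries}\label{sec_prelim}

From now on $\eps$ is as in Theorem~\ref{th_main}, $p=\la/n$ and $G=G(n,p)$.
We fix $K\ge1$ and assume that $n$ is large. The letters $c$ and $C$ denote
positive constants that may change from line to line and depend only on
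$\eps_0$; terms $o(1)$, and how large $n$ must be, may depend on $K$ too.
Put
\[
 \La=\eps^3n,\qquad k=\ceil{1/\eps},\qquad
 \ell_0=\frac{\log\La}{\log\la},\qquad h_0=\frac{\log\La}{\log(1/\las)},
\]
so that $d_0=\ell_0+2h_0$. As $\eps\to0$ we have $s\sim2\eps$ and
$1-\las\sim\eps$. By continuity, each of $s$, $1-\las$, $\log\la$ and
$\log(1/\las)$ therefore lies between $c\eps$ and $C\eps$, and similarly
$\la-1-\log\la\ge c\eps^2$.

All our branching process calculations concern the map
$g_a(u)=a(1-e^{-u})$, where $a>0$. For $u>0$ we have
\begin{equation}\label{frac}
 \frac1u+\frac12\le\frac1{1-e^{-u}}\le\frac1u+1,
\end{equation}
these inequalities being equivalent to $\tanh(u/2)\le u/2$ and $e^u\ge1+u$.
In particular, the fixed point $\us=\la s$ of $g_\la$ satisfies
$\eps\le\us\le2\eps$. Note also that $\la e^{-\us}=\las$.

\begin{lemma}\label{rec}
If $u_0>0$ and $u_{j+1}=g_a(u_j)$ for all $j\ge0$, then
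\[
 \frac12\sum_{i=1}^ja^{-i}\ \le\ \frac1{u_j}-\frac{a^{-j}}{u_0}\ \le\
 \sum_{i=1}^ja^{-i}.
\]
\end{lemma}
\begin{proof}
By \eqref{frac}, $a/u_{j+1}-1/u_j$ lies between $1/2$ and $1$. Now use induction.
\end{proof}

Let $H=G(N,p)$ with $N\le n$. The expected number of paths of length $j$ from
a given vertex is at most $\la^j$, so for integers $\ell\ge0$,
\begin{equation}\label{pairs}
 \E\bigl|\{(v,v')\in V(H)^2: d(v,v')\le\ell\}\bigr|\le n\la^{\ell+1}/\eps.
\end{equation}

To \emph{explore} $H$ from a vertex or set of vertices is to reveal in turn
the sets $\Ga_j$ of vertices at distance $j$ from it. We write
$Z_j=|\Ga_j|$ and $\Ga_{\le j}=\bigcup_{i\le j}\Ga_i$, and let $\cF_j$ record
all edges meeting $\Ga_{\le j-1}$. Then $\cF_j$ determines $\Ga_j$. Given
$\cF_j$, the edges of $H-\Ga_{\le j-1}$ are still present independently with
probability $p$, and the same holds if $j$ is a stopping time. In particular,
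$Z_{j+1}$ has conditional distribution
\begin{equation}\label{bin}
 \Bi\bb{N-|\Ga_{\le j}|,\ 1-(1-p)^{Z_j}}.
\end{equation}
When exploring from a vertex $x$, we form the \emph{search tree} by taking
the parent of a vertex of $\Ga_{j+1}$ to be its least neighbour in $\Ga_j$. An
\emph{arm} of $x$ is a child of $x$ with a descendant (possibly itself) in
$\Ga_k$.

\begin{lemma}\label{arms}
In $G(N,p)$, $N\le n$, a given vertex has an arm with probability at most
$C\eps$, and has at least two arms with probability at most $C\eps^2$.
\end{lemma}
\begin{proof}
Reveal the children of the vertices one vertex at a time, taking each
generation in increasing order. Each vertex has at most $n$ potential
children, so the search tree can be embedded in a Galton--Watson tree with
offspring distribution $\Bi(n,p)$, and hence in one with Poisson offspring of
mean $a=1+2\eps\ge-n\log(1-p)$. In the latter, let $u_j/a$ be the probability
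that generation $j$ is non-empty. Then $u_0=a$ and $u_{j+1}=g_a(u_j)$, so
Lemma~\ref{rec} gives $1/u_{k-1}\ge ka^{-k}/2\ge c/\eps$. The number of arms
of the root is Poisson with mean $u_{k-1}$, and both bounds follow.
\end{proof}

\section{The upper bound}\label{sec_up}

We shall explore for at most $t$ steps, stopping early if a generation reaches
size $M$, and shall measure the final generation in units of $Q$. Here
\[
 r=\ceil{\ell_0/2},\qquad t=r+\ceil{h_0+K/\eps},\qquad
 Q=\sqrt{\eps n}=\La^{1/2}/\eps,\qquad M=\ceil{\La^{2/3}/\eps}.
\]
For large $n$ both $r$ and $t-r$ exceed $k$, and $t\le C\eps^{-1}\log\La$.
To allow for the vertices used up, set $\la'=\la-\eps\La^{-1/4}$ and
$g=g_{\la'}$. Then
\begin{equation}\label{slack}
 tM/n=o(\la-\la'),\qquad (\la/\la')^t\le2,\qquad \la'\ge1+\eps/2,
\end{equation}
the first because $tM/n\le C\eps\La^{-1/3}\log\La$.

\begin{lemma}\label{step}
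Consider an exploration of $G(N,p)$, $N\le n$, and let $u\ge0$. On the event
that $N-|\Ga_{\le j}|\ge n-4tM$ we have
\begin{align}
 \E\bb{e^{-uZ_{j+1}}\mid\cF_j}&\le e^{-g(u)Z_j},\label{step1}\\
 \E\bb{Z_{j+1}e^{-uZ_{j+1}}\mid\cF_j}&\le\la e^{-u}\,Z_je^{-g(u)Z_j}.\label{step2}
\end{align}
\end{lemma}
\begin{proof}
Write the distribution \eqref{bin} as $\Bi(U,\pi)$, and put
$b=1-\pi(1-e^{-u})$. The two expectations are $b^U\le b^{U-1}$ and
$U\pi e^{-u}b^{U-1}$. Now $pZ_j(1-pZ_j)\le\pi\le pZ_j$ and $Z_j\le4tM$. Hence
$U\pi\le\la Z_j$ and, by \eqref{slack},
$(U-1)\pi\ge\la Z_j(1-CtM/n)\ge\la'Z_j$. The last inequality gives
$b^{U-1}\le e^{-g(u)Z_j}$.
\end{proof}

\subsection{Meeting up}

Two sets of size somewhat larger than $Q$ are likely to be within distance
$k$. For this we do not need their neighbourhoods to grow; it is enough that
those of one set do not shrink by half.

\begin{lemma}\label{meet}
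Let $H=G(N,p)$ with $n-2tM\le N\le n$, and let $A$ and $A'$ be disjoint sets of
vertices of sizes $wQ$ and $w'Q$, where $4\le w,w'\le M/Q$. Then
\[
 \Pr\bb{d(A,A')>k}\le2e^{-w-w'}.
\]
\end{lemma}
\begin{proof}
Explore $H-A'$ from $A$, and let $\tau$ be the first $j$ for which
$Z_j<|A|/2$ or $|\Ga_{\le j}|\ge k|A|/2$. Then $\tau\le k-1$, and
Lemma~\ref{step} applies for $j<\tau$. Take $u=\eps/2$. By \eqref{frac} and
\eqref{slack} we have $g(u)\ge\la'u/(1+u)\ge u$, so \eqref{step1} shows that
$e^{-uZ_j}$, stopped at $\tau$, is a supermartingale. By Markov's inequality,
\[
 \Pr\bb{Z_\tau<|A|/2}\le e^{-u|A|/2}\le e^{-\La^{1/2}}\le e^{-2M/Q}\le e^{-w-w'}.
\]
If $Z_\tau\ge|A|/2$, then $|\Ga_{\le\tau}|\ge k|A|/2$. No edge between
$\Ga_{\le\tau}$ and $A'$ has been examined, and any such edge gives
$d(A,A')\le k$. As $pk\ge Q^{-2}$, the probability that there is none is at
most $e^{-pk|A||A'|/2}\le e^{-ww'/2}\le e^{-w-w'}$.
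\end{proof}

\subsection{Slow growth}

Explore a graph $H$ from a vertex $x$. Call $x$ a \emph{fork} if it has at
least two arms and $|\Ga_{\le k}|\le kM$; this is determined by $\cF_k$.
For a fork $x$, let $\sigma$ be the first $j\in[k,t]$ with $Z_j\ge M$, or $t$
if there is no such $j$, and define
\[
 W(x)=\min\{Z_\sigma,M\}/Q\qquad\hbox{and}\qquad I(x)=\Ga_{\le\sigma-1}.
\]
Observe that $|I(x)|\le tM$. Put $\varphi_H(x)=e^{-W(x)}$ if $x$ is a fork with
$W(x)>0$, and $\varphi_H(x)=0$ otherwise. The next lemma is the key estimate.

\begin{lemma}\label{key}
If $H=G(N,p)$ with $n-tM\le N\le n$, then for each vertex $x$,
\[
 \E\varphi_H(x)\le\frac{\beta}{\eps n},\qquad\hbox{where }\beta=Ce^{-cK}.
\]
\end{lemma}
\begin{proof}
Let $u_0=1/Q$ and $u_{i+1}=g(u_i)$. We first show that
\begin{equation}\label{ui}
 \eps/4\le u_i\le\us\quad\hbox{for }i\ge r,\qquad\hbox{and}\qquad
 \sum_{i=r}^{t-1}(\us-u_i)\le C.
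\end{equation}
Since $u_0\le\eps\le\us$ and $g\le g_\la$, induction gives $u_i\le\us$ for
all $i$. For $i\ge r$, Lemma~\ref{rec} and \eqref{slack} give
\[
 1/u_i\le Q(\la')^{-r}+1/(\la'-1)\le2Q\La^{-1/2}+2/\eps=4/\eps.
\]
For the sum, consider $\psi(u)=(1-e^{-u})/u=\int_0^1e^{-uy}\,dy$. On
$[0,\us]$ we have $-(\log\psi)'\ge-\psi'\ge e^{-\us}/2\ge c$. As
$u_{i+1}/u_i=\la'\psi(u_i)$ and $\la\psi(\us)=1$, it follows that
\[
 \log(u_{i+1}/u_i)\ge c(\us-u_i)-\log(\la/\la').
\]
Summing over $r\le i<t$, the left side telescopes to
$\log(u_t/u_r)\le\log8$, while $t\log(\la/\la')\le\log2$. This proves
\eqref{ui}.

Now condition on $\cF_k$, and suppose that $x$ is a fork. For $k\le j\le t$
let $\chi_j$ be the indicator of $\{\sigma\ge j\}$. Then
$\chi_{j+1}\le\chi_j$, the value of $\chi_{j+1}$ is determined by $\cF_j$, and
when this value is $1$ we have $|\Ga_{\le j}|\le tM$, so Lemma~\ref{step}
applies. Put
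\[
 \Phi=\chi_t\,{\bf 1}_{\{Z_t>0\}}\,e^{-u_0Z_t}.
\]
Either $Z_\sigma\ge M$, or $\sigma=t$ and $W(x)=u_0Z_t$. Hence
$\varphi_H(x)\le e^{-M/Q}+\Phi$.

We estimate the mean of $\Phi$ by working backwards from time $t$, first to
time $q=t-r$. Applying \eqref{step1} $r$ times,
\begin{equation}\label{grow}
 \E(\Phi\mid\cF_q)\le\chi_q\,e^{-u_rZ_q}.
\end{equation}
On the other hand, if $Z_t>0$ then, since $r\ge k$, some vertex of $\Ga_q$ has
an arm in the graph $H-\Ga_{\le q-1}$. So Lemma~\ref{arms} gives
\begin{equation}\label{alive}
 \E(\Phi\mid\cF_q)\le C\eps\,\chi_qZ_q.
\end{equation}
Use \eqref{grow} if $\eps Z_q\ge1$, and \eqref{alive} otherwise, in which case
$u_rZ_q\le2$. In both cases
\[
 \E(\Phi\mid\cF_q)\le C\eps\,\chi_qZ_qe^{-u_rZ_q}.
\]
This is of the form required for \eqref{step2}, which we apply $q-k$ times
to obtain
\[
 \E(\Phi\mid\cF_k)\le C\eps Z_ke^{-u_{t-k}Z_k}\prod_{i=r}^{t-k-1}\la e^{-u_i}.
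\]
By \eqref{ui} we have $\eps Z_ke^{-u_{t-k}Z_k}\le\eps/u_{t-k}\le4$, whatever
the value of $Z_k$. Also $\la e^{-u_i}=\las e^{\us-u_i}$, so by \eqref{ui}
the product is at most $C\las^{t-r-k}\le Ce^{-cK}/\La$. Since
$e^{-M/Q}\le e^{-\La^{1/6}}=o(1/\La)$, we conclude that
\[
 \E(\varphi_H(x)\mid\cF_k)\le Ce^{-cK}/\La
\]
whenever $x$ is a fork. By Lemma~\ref{arms}, $x$ is a fork with probability
at most $C\eps^2$, and $\eps^2/\La=1/(\eps n)$.
\end{proof}

\subsection{Long geodesics}

Call a fork $x$ \emph{slow} if $0<W(x)<4$, and \emph{fast} if $W(x)\ge4$. An
ordered pair $(x,y)$ of fast forks of $G$ is \emph{bad} if $d(x,y)>2t+k$.

\begin{lemma}\label{few}
In $G$, the expected number of slow forks is at most $e^4\beta k$, and the
expected number of bad pairs is at most $2\beta^2k^2$.
\end{lemma}
\begin{proof}
A slow fork has $\varphi_G(x)\ge e^{-4}$, so the first statement is immediate
from Lemma~\ref{key}.

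For the second, fix $x\ne y$. Explore $G$ from $x$, and give up unless $x$ is
a fast fork and $y\notin I(x)$. At this stage only edges meeting $I(x)$ have
been examined. Next explore $H=G-I(x)$ from $y$, and give up unless $y$ is a
fast fork of $H$ and the two explorations, each stopped at its own time
$\sigma$, have reached disjoint sets. If $(x,y)$ is bad then we do not give
up: the balls of radius $t$ about $x$ and $y$ in $G$ are disjoint, so deleting
$I(x)$ does not affect the first $t$ steps from $y$.

If we have not given up, choose sets $A$ and $A'$ of sizes $W(x)Q$ and
$W(y)Q$ in the final generations of the two explorations, where $W(y)$ and
$I(y)$ are defined in $H$. These sets lie in $H-I(y)$, which has at least
$n-2tM$ vertices and none of whose edges has been examined. For $(x,y)$ to be
bad we need $d(A,A')>k$ in this graph. By Lemma~\ref{meet}, this has
conditional probability at most $2\varphi_G(x)\varphi_H(y)$. Applying
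Lemma~\ref{key} first to $y$, given the exploration from $x$, and then to $x$,
we see that $(x,y)$ is bad with probability at most $2\beta^2/(\eps n)^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th_main}]
A ball of radius $k$ with more than $kM$ vertices contains more than $(kM)^2$
ordered pairs at distance at most $2k$. By \eqref{pairs} and Markov's
inequality, the probability that $G$ contains such a ball is at most
\[
 \frac{n\la^{2k+1}}{\eps(kM)^2}\le C\La^{-1/3}=o(1).
\]

Suppose that there is no such ball, and that $G$ contains a geodesic
$v_0v_1\cdots v_D$ with $D\ge2t+5k$. Consider the two sets
\[
 P=\{v_i:k\le i<2k\}\qquad\hbox{and}\qquad P'=\{v_{D-i}:k\le i<2k\}.
\]
Every $v_i\in P\cup P'$ is a fork. Indeed, $v_{i-k}$ and $v_{i+k}$ lie in
generation $k$ of its search tree, and, being at distance $2k$, they do not
descend from the same child of $v_i$. All distances between $P$ and $P'$ are
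finite and greater than $2t+k$. Thus each of these forks has $W>0$, and so is
slow or fast, and every pair of fast forks in $P\times P'$ is bad.

It follows that $G$ has at least $k/2$ slow forks or at least $k^2/4$ bad
pairs. By Lemma~\ref{few} and Markov's inequality,
\[
 \Pr\bb{\diam(G)\ge2t+5k}\le2e^4\beta+8\beta^2+o(1)\le Ce^{-cK}+o(1).
\]
Since $2t+5k\le d_0+(2K+C)/\eps$, this gives the upper tail in \eqref{tail},
after adjusting the constants.
\end{proof}

\section{The lower bound}\label{sec_low}

We look for two tall trees attached to the giant component at points that are
far apart. Write $L_i$ for the number of vertices in the $i$th largest
component of a graph. We use the following classical theorem of Erd\H os and
R\'enyi~\cite{ER}, Bollob\'as~\cite{Bevol} and {\L}uczak~\cite{Lnear}; for
short proofs of the estimate for $L_1$, see \cite{BRwalk} and, when
$\eps\to0$, \cite{BRbp}.

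\begin{theorem}\label{giant}
If $\eps=O(1)$ and $\eps^3n\to\infty$, then $G(n,(1+\eps)/n)$ satisfies
$L_1=(1+o_{\mathrm p}(1))sn$ and $L_2=o_{\mathrm p}(sn)$.\hfill$\Box$
\end{theorem}

(The second estimate follows from the first. Adding further edges with
probability $n^{-4/3}$ changes $s$ by a factor $1+o(1)$, and whp joins two
given components of size $\Omega(sn)$.)

Throughout this section, let
\[
 h=\floor{h_0-K/\eps},\qquad \ell=\floor{\ell_0-K/\eps},\qquad m=\La^{1/3}/\eps^2.
\]
Then $h\ge1/\eps$ for large $n$, and $m=o(sn)$. Call a rooted labelled tree
\emph{admissible} if it has height exactly $h$ and at most $m$ vertices. Such
a tree $T$, with $V(T)\subset V(G)$, \emph{hangs from} a vertex $v\notin V(T)$
if the edges of $G$ meeting $V(T)$ are precisely those of $T$ together with an
edge from its root to $v$. It is \emph{pendant} if it hangs from some vertex.

\subsection{Counting trees of given height}

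Let $b_j$ be the number of rooted trees of height $h$ on $\{1,\ldots,j\}$, and
put
\[
 \rho=\sum_{j\le m}\frac{b_j}{j!}(\la e^{-\la})^j.
\]

\begin{lemma}\label{trees}
We have $\rho\ge c\eps^2\las^h$.
\end{lemma}
\begin{proof}
Let $y_i(z)$ be the exponential generating function of rooted trees of height
less than $i$. Removing the root shows that $y_{i+1}=ze^{y_i}$, with $y_0=0$.
Hence, for $a>0$, the numbers $u_i=a-y_i(ae^{-a})$ satisfy $u_0=a$ and
$u_{i+1}=g_a(u_i)$, and
\[
 F(a):=\sum_{j\ge1}\frac{b_j}{j!}(ae^{-a})^j=u_h-u_{h+1}.
\]
For $a=\las$, Lemma~\ref{rec} gives $u_h\ge(1-\las)\las^{h+1}$. As
$u_{h+1}\le\las u_h$, we get $F(\las)\ge(1-\las)^2\las^{h+1}\ge c\eps^2\las^h$.
For $a=1$, it gives $u_h\le2/h$, so $F(1)\le u_h^2/2\le2\eps^2$.

Since $\la e^{-\la}=\las e^{-\las}$, the sum $\rho$ is obtained from $F(\las)$
by omitting the terms with $j>m$. These add up to at most
$(\la e^{1-\la})^mF(1)\le2\eps^2e^{-c\La^{1/3}}$, which is
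$o(\eps^2\las^h)$ because $\las^h\ge1/\La$.
\end{proof}

Suppose that we specify one or two disjoint trees with $j\le2m$ vertices in
total, and for each a vertex outside all of them. The probability that the
trees hang from these vertices is
\[
 \theta_j=p^j(1-p)^{jn-j(j+3)/2},
\]
and this event is independent of the graph on the other $n-j$ vertices.
Writing $(n)_j$ for the falling factorial, we have
$(n)_j=n^j\exp\bb{-j^2/(2n)+O(j/n+j^3/n^2)}$. Thus, uniformly in $j\le2m$,
\begin{equation}\label{theta}
 (n)_j\theta_j=(\la e^{-\la})^j
 \exp\Bigl(\frac{\eps j^2}{2n}+O\Bigl(\frac jn+\frac{j^3}{n^2}\Bigr)\Bigr)
 \sim(\la e^{-\la})^j,
\end{equation}
since $\eps m^2/n=\La^{-1/3}$ and $m^3/n^2=\La^{-1}$. There are $(n)_jb_j/j!$
admissible trees with $j\le m$ vertices in $V(G)$, and
$(n)_{i+j}b_ib_j/(i!\,j!)$ ordered pairs of disjoint ones with $i$ and $j$
vertices. Summing over admissible trees, \eqref{theta} therefore gives
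\begin{equation}\label{sums}
 \sum_T\theta_{|T|}\sim\rho\qquad\hbox{and}\qquad
 \sum_{T,T'\ \mathrm{disjoint}}\theta_{|T|+|T'|}\sim\rho^2.
\end{equation}

\subsection{Pendant trees in the giant component}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th_main}]
Call a graph \emph{$\eta$-typical} if $|L_1-sn|\le\eta sn$ and $L_2\le\eta sn$.
For any $N=N(n)$ between $n-m$ and $n$ we have $Np-1\sim\eps$, and the
corresponding survival probability is $(1+o(1))s$. So, by Theorem~\ref{giant},
we may choose $\eta=\eta(n)\to0$ such that $m\le\eta sn$ and $G(N,p)$ is whp
$\eta$-typical, uniformly in such $N$.

If $G$ is $2\eta$-typical, let $X$ be the number of pendant admissible trees
in its largest component $G_1$; otherwise let $X=0$. Put $\mu=\rho sn$. By
Lemma~\ref{trees},
\[
 \mu\ge c\La\las^h\ge ce^{cK}.
\]
As \eqref{tail} is trivial for bounded $K$, we may assume that $\mu\ge4$.

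For the first moment, fix an admissible $T$. If $G-V(T)$ is $\eta$-typical and
$T$ hangs from a vertex of its largest component, then $G$ is $2\eta$-typical
and $T$ is counted by $X$. Hence \eqref{sums} gives
\begin{equation}\label{first}
 \E X\ge(1-o(1))\mu.
\end{equation}

For the second moment, let $T\ne T'$ be counted by $X$, hanging from $v$ and
$v'$. We claim that $T$ and $T'$ are disjoint, and that neither contains $v$
or $v'$. To see this, root a spanning tree of $G_1$ at a vertex outside
$T\cup T'$. Each of $T$ and $T'$ then consists of a vertex and all its
descendants. Two such subtrees are nested or disjoint, and they cannot be
nested if they have the same height. The subtrees of descendants of $v$ and
$v'$ have height greater than $h$, so neither vertex lies in $T\cup T'$. This
proves the claim.

Let $H=G-V(T\cup T')$. What remains of $G_1$ in $H$ is connected and has at
least $(1-4\eta)sn$ vertices, so it is the unique largest component of $H$. It
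contains $v$ and $v'$, and has at most $(1+2\eta)sn$ vertices. So, given $T$,
$T'$ and $H$, there are at most $(1+2\eta)^2s^2n^2$ choices of $(v,v')$ for
which both trees would be counted. By \eqref{sums},
\begin{equation}\label{second}
 \E X(X-1)\le(1+o(1))\mu^2.
\end{equation}
From \eqref{first} and \eqref{second},
\[
 \E(X-\mu)^2=\E X(X-1)-(2\mu-1)\E X+\mu^2\le\mu+o(\mu^2).
\]
Therefore, with probability at least $1-4/\mu-o(1)$, we have $X\ge\mu/2$ and
so $X(X-1)\ge\mu^2/8$.

Let $Y$ be the number of the ordered pairs $(T,T')$ above for which
$d(v,v')\le\ell$. No path from $v$ to $v'$ enters $T$ or $T'$, so this
distance is the same in $H$ as in $G$. Counting as for \eqref{second}, but
using \eqref{pairs} to bound the expected number of choices of $(v,v')$,
\[
 \E Y\le(1+o(1))\rho^2n\la^{\ell+1}/\eps\le Ce^{-cK}\rho^2\eps^2n^2
 \le Ce^{-cK}\mu^2.
\]
Hence $\Pr(Y\ge\mu^2/8)\le Ce^{-cK}$.

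Thus $X(X-1)>Y$ with probability at least $1-Ce^{-cK}-o(1)$. In that case
$G_1$ contains disjoint trees of height $h$ hanging from vertices $v$ and $v'$
outside both, with $d(v,v')\ge\ell+1$. Taking a deepest vertex in each tree,
we find that
\[
 \diam(G)\ge2(h+1)+\ell+1\ge d_0-3K/\eps.
\]
This gives the lower tail in \eqref{tail}, and completes the proof of
Theorem~\ref{th_main}.
\end{proof}

\end{document}
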